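# Exact short-time asymptotics of the heat kernel for a singular drift

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge2$, $\alpha>0$ and $U(x)=|x|^{-\alpha}$. Let $p_t(x,y)$ be the heat kernel of the Friedrichs extension of $\Delta-\nabla U\cdot\nabla$ on $M=\mathbb R^n\setminus\{0\}$, taken with respect to $e^{-U}dx$. Throughout,
$$m=\alpha+1,\qquad \beta=\frac1{\alpha+2},\qquad \ell=t^{\beta},\qquad h=t^{\alpha/(\alpha+2)},$$
and $\asymp$ means comparability up to multiplicative constants.

**Known results.** Grigor'yan, Ouyang and Röckner [1] proved
$$c\,e^{c_0/h}\le \sup_{x,y}p_t(x,y)\le C\,e^{C_0/h}\qquad(0<t<1)$$
with unspecified $c_0,C_0$, and $\sup p_t\asymp t^{-n/2}$ for $t\ge1$. They proposed this as a first step towards many centres with Lennard-Jones type interaction.

The closest later work I know is by Cho, Kim and Song [2]. They give pointwise two-sided heat kernel bounds for $\Delta-Q$, where $0\le Q=k|x|^{-2\alpha-2}+O(|x|^{-2-\alpha'})$ near $0$ and $\alpha'<\alpha$. After conjugation, this class contains our operator when $\alpha=n-2$. Their upper and lower bounds also have different constants in the exponent.

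**New results.** We find the exact exponent, the power of $t$ and the leading constant. With Euler's Beta function $B$, put
$$B_+=B\Big(\frac{\alpha+2}{2\alpha+2},\frac12\Big),\qquad B_-=B\Big(\frac{\alpha}{2\alpha+2},\frac12\Big),$$
$$\kappa=\frac{\alpha(\alpha+2)}4\Big(\frac{B_+}{\alpha(\alpha+1)}\Big)^{\frac{2\alpha+2}{\alpha+2}},\qquad
A=2^{1-\frac{n-1}{\alpha+1}}\sqrt{\frac{\alpha+1}{\alpha+2}}\,\Big(\frac{B_+}{B_-}\Big)^{\frac{n-1}2}.$$

**Theorem 1.** As $t\to0$,
$$\sup_{x,y}p_t(x,y)=\frac{A}{(4\pi t)^{n/2}}\exp\Big(\frac{\kappa}{t^{\alpha/(\alpha+2)}}\Big)\Big(1+O\big(h^{\min(1,\alpha/2)}\big)\Big).$$
Together with [1], this gives $\sup p_t\asymp t^{-n/2}e^{\kappa/h}$ for all $t>0$.

We also determine the kernel pointwise, uniformly up to the singularity and to infinity. Put $W=\frac14|\nabla U|^2$, $V=-\frac12\Delta U$ and
$$S_t(x,y)=\min_{\gamma(0)=x,\ \gamma(t)=y}\int_0^t\Big(\frac{|\dot\gamma|^2}4+W(\gamma)\Big)ds,\qquad \mathcal I_t(x,y)=S_t(x,y)-\frac{U(x)+U(y)}2 .$$
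Let $\theta\in[0,\pi]$ be the angle between $x$ and $y$. We will see that the minimizer $\gamma$ is unique if $\theta<\pi$. Let $\ddot Y=2\nabla^2W(\gamma)Y$, $Y(0)=0$, $\dot Y(0)=\mathrm{Id}$, and set
$$a_t(x,y)=\det\big(Y(t)/t\big)^{-1/2}\exp\Big(-\int_0^tV(\gamma)\,ds\Big).$$

**Theorem 2.** Let $0<t\le1$.

(a) Fix $\theta_0<\pi$. Uniformly in all $x,y\in M$ with $\theta\le\theta_0$,
$$p_t(x,y)=(4\pi t)^{-n/2}a_t(x,y)\,e^{-\mathcal I_t(x,y)+O(h)}\qquad\text{and}\qquad a_t(x,y)\asymp1 .$$

(b) For every $\varepsilon>0$ and all $x,y\in M$, with $y^*=|y|x/|x|$,
$$\big|\log\big(t^{n/2}p_t(x,y)\big)+\mathcal I_t(x,y)\big|\le\varepsilon\big(S_t(x,y)-S_t(x,y^*)\big)+C_\varepsilon .$$

Near $\theta=\pi$ we claim only (b). For $n\ge3$, formula (a) cannot hold at $\theta=\pi$: rotating a minimizer about the axis shows that $\det Y(t)=0$.

Finally, we treat many centres. Let $\Gamma\subset\mathbb R^n$ be a nonempty set whose mutual distances are bounded below. Let $v\in C^\infty(0,\infty)$ satisfy, for some $\varepsilon>0$,
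$$\big(v(r)-r^{-\alpha}\big)^{(j)}=O(r^{-\alpha+\varepsilon-j})\qquad(r\to0,\ 0\le j\le5).$$
As $r\to\infty$, assume that $v$ and each of its derivatives are $O(r^{-n-\varepsilon})$, or just bounded if $\Gamma$ is finite. The Lennard-Jones potential $r^{-12}-r^{-6}$ in $\mathbb R^3$ qualifies. For a small fixed $\delta>0$ put
$$\Psi(t)=\max_{0<\rho\le\delta}\Big\{v(\rho)+\int_0^\rho\Big(|v'(z)|-\sqrt{v'(z)^2-v'(\rho)^2}\Big)dz-\frac t4v'(\rho)^2\Big\}.$$

**Theorem 3.** For $U(x)=\sum_{b\in\Gamma}v(|x-b|)$ on $\mathbb R^n\setminus\Gamma$, as $t\to0$,
$$\sup_{x,y}p_t(x,y)\sim\frac{A\,e^{U_*}}{(4\pi t)^{n/2}}\,e^{\Psi(t)},\qquad U_*=\sup_{b\in\Gamma}\sum_{b'\in\Gamma\setminus\{b\}}v(|b-b'|),$$
and $\Psi(t)\sim\kappa/h$.

We use Laplace's method on Wiener space, which goes back to Schilder [3]. The difficulty is to make it uniform in the endpoints. This rests on the convexity of $W$ as a function of $|x|^2$ and on a Hardy inequality along the minimizer.

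## 2. The minimizer

Let $X$ be the Brownian bridge from $x$ to $y$ in time $t$, for the generator $\Delta$. Put
$$k_t^Q(x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/4t}\,\mathbb E\exp\Big(-\int_0^tQ(X_s)ds\Big).$$
In all three theorems $Q=\frac14|\nabla U|^2-\frac12\Delta U$ is bounded below. Conjugation by $e^{-U/2}$ and the Feynman–Kac formula give
$$p_t(x,y)=e^{(U(x)+U(y))/2}\,k_t^Q(x,y).\tag{1}$$

In Sections 2 and 3 we allow any $Q=W+V+V_0$ satisfying the following hypotheses **(H)**.

- $W(x)=w(|x|^2)$, where $w$ is smooth and convex, $w(\lambda)\asymp\lambda^{-m}$, $-w'(\lambda)\asymp\lambda^{-m-1}$, and $|w^{(j)}(\lambda)|\le C\lambda^{-m-j}$ for $j\le4$.
- $V\in C^2(M)$ and $|\nabla^jV|\le C|x|^{-\alpha-2-j}$ for $j\le2$.
- $V_0$ is Borel and $|V_0|\le C(1+|x|^{-\alpha-2+\varepsilon_0})$ for some $\varepsilon_0\in(0,1]$.

Define $S_t$ and $a_t$ from $W,V$ as before. Constants depend on $n,\alpha,\theta_0$ and (H), but never on $t,x,y$.

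The action dominates $c\int|\gamma|^{-m}|\dot\gamma|$. So minimizing sequences stay away from $0$, and a smooth minimizer exists. Write $\gamma=r\omega$ with $|\omega|=1$. By Cauchy–Schwarz, $\int r^2|\dot\omega|^2\ge\theta^2/\int r^{-2}$. Equality holds exactly when $\omega$ follows a shortest arc with $L=r^2|\dot\omega|$ constant. A minimizer therefore has this form, and
$$S_t(x,y)=\min_{r(0)=|x|,\ r(t)=|y|}\Big\{\int_0^t\Big(\frac{\dot r^2}4+w(r^2)\Big)ds+\frac{\theta^2}{4\int_0^tr^{-2}ds}\Big\}.\tag{2}$$
The Euler–Lagrange equation is
$$\ddot\gamma=2\nabla W(\gamma)=-q\gamma,\qquad q=-4w'(r^2)\asymp r^{-2\alpha-4}.$$
Put $d(s)=\min(s,t-s)$.

**Lemma 4.** If $\theta\le\theta_0<\pi$, then
$$r(s)\ge c\,d(s)^\beta,\tag{3}$$
$$\int_0^t\big(|\dot\eta|^2-q|\eta|^2\big)ds\ge c\int_0^t|\dot\eta|^2ds\qquad\text{for all }\eta\in H_0^1(0,t).\tag{4}$$

*Proof.* Let $u$ be the component of $\gamma$ along the bisector of the angle between $x$ and $y$. Then $r\cos(\theta_0/2)\le u\le r$ and $\ddot u=-qu$, so $u$ is positive and concave.

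For $|s'-s|\le d(s)$, concavity gives $u(s')\le2u(s)$, hence $q(s')\ge cq(s)$. Since $u$ has no zero on this interval, Sturm comparison gives $cq(s)\le(\pi/2d(s))^2$. This is (3).

Put $\tau(s)=\int_0^sr^{-2}$ and $\tau_*=\tau(t)$, so that $L\tau_*=\theta$. For each $s$, either $u$ is nondecreasing on $[0,s]$ or it is nonincreasing on $[s,t]$. In the first case, (3) gives $d(s')\le Cr(s)^{\alpha+2}$ for all $s'\le s$. Hence
$$\tau(s)\le C\int_{\{d\le Cr(s)^{\alpha+2}\}}d^{-2\beta}\le Cr(s)^\alpha .$$
The second case is symmetric, so $\min(\tau,\tau_*-\tau)\le Cr^\alpha$.

It suffices to prove (4) for scalar $\eta$. Write $\eta=r\xi$. Using $\ddot r=-qr+L^2r^{-3}$, integration by parts and Wirtinger's inequality,
$$\int_0^t(\dot\eta^2-q\eta^2)ds=\int_0^{\tau_*}(\xi_\tau^2-L^2\xi^2)d\tau\ge\Big(1-\frac{\theta_0^2}{\pi^2}\Big)\int_0^{\tau_*}\xi_\tau^2\,d\tau .$$
By Hardy's inequality,
$$\int q\eta^2ds\le C\int r^{-2\alpha}\xi^2d\tau\le C\int\frac{\xi^2\,d\tau}{\min(\tau,\tau_*-\tau)^2}\le C\int\xi_\tau^2\,d\tau .$$
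Thus $\int q\eta^2\le C\int(\dot\eta^2-q\eta^2)$, which implies (4). ∎

For $z=\gamma+\eta$, convexity of $w$ gives
$$\mathcal B:=W(z)-W(\gamma)-\nabla W(\gamma)\cdot\eta+\tfrac q4|\eta|^2=w(|z|^2)-w(r^2)-w'(r^2)(|z|^2-r^2)\ge0.\tag{5}$$
The action of $\gamma+\eta$ exceeds that of $\gamma$ by $\int\big(\frac14(|\dot\eta|^2-q|\eta|^2)+\mathcal B\big)$. By (4), the minimizer is unique when $\theta<\pi$.

## 3. A uniform Laplace method

### Gaussian facts

Let $\mathbb P$ be the law of the bridge $\eta$ from $0$ to $0$. Call a bounded, piecewise continuous, symmetric matrix function $G$ *coercive* if
$$\int\big(|\dot\eta|^2+\langle G\eta,\eta\rangle\big)\ge c\int|\dot\eta|^2\qquad\text{on }H^1_0,$$
with a uniform $c>0$. Put $Z(G)=\mathbb E\exp(-\frac14\int\langle G\eta,\eta\rangle)$, and let $\mathbb P_G$ be the correspondingly tilted probability measure. The classical Gelfand–Yaglom formula [4], in matrix form, is
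$$Z(G)=\det(Y(t)/t)^{-1/2},\qquad \ddot Y=GY,\quad Y(0)=0,\quad \dot Y(0)=\mathrm{Id}.$$

The measure $\mathbb P_G$ is centred Gaussian, with covariance at most $c^{-1}$ times that of $\mathbb P$. In particular $\mathbb E_G|\eta(s)|^2\le Cd(s)$. Jensen's inequality, applied in both directions, gives for coercive $G,G'$
$$|\log Z(G)-\log Z(G')|\le C\int_0^td\,|G-G'|\,ds.\tag{6}$$

Put $\nu=\alpha\beta/8$, so that $\frac12-\beta=4\nu$ and $h=t^{8\nu}$. For $0<\sigma\le t/2$ define
$$N_\sigma=\sup_{0<d(s)\le\sigma}\frac{|\eta(s)|}{d(s)^{1/2}}\Big(\frac{d(s)}t\Big)^{\nu},\qquad N=N_{t/2}.$$
Then, for $K>0$,
$$\mathbb P_G(N_\sigma>K)\le C\exp\big(-cK^2(t/\sigma)^{2\nu}\big),\qquad \mathbb P_G(N\le K)\ge c(K)>0.\tag{7}$$

To see this, recall Anderson's inequality [5]: decreasing the covariance of a centred Gaussian measure increases the mass of every symmetric convex set. So it suffices to treat $G=0$. On each half of $[0,t]$, the bridge has bounded density with respect to Brownian motion started from the adjacent endpoint. Scaling and Fernique's theorem [5] then give the first bound. The second follows from scaling and the positivity of Gaussian small-ball probabilities.

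### The asymptotic formula

**Proposition 5.** Assume (H), $t\le1$ and $\theta\le\theta_0<\pi$. Then
$$k_t^Q(x,y)=(4\pi t)^{-n/2}a_t(x,y)\exp\big(-S_t(x,y)+O(h+\ell^{\varepsilon_0})\big).$$
The term $\ell^{\varepsilon_0}$ is absent if $V_0=0$. The formula remains true if the expectation defining $k^Q_t$ is restricted to paths with $|X-\gamma|\le|\gamma|/2$ on $[0,t]$.

With $V=0$, this also gives exact asymptotics for the potentials of [2].

*Proof.* The Cameron–Martin formula and $\ddot\gamma=2\nabla W(\gamma)$ give
$$k_t^Q=(4\pi t)^{-n/2}e^{-S_t-\int V(\gamma)}\,\mathbb E\,e^{-\int F},$$
where, with $z=\gamma+\eta$,
$$F=W(z)-W(\gamma)-\nabla W(\gamma)\cdot\eta+V(z)-V(\gamma)+V_0(z).$$
Let $G=2\nabla^2W(\gamma)=-q\,\mathrm{Id}+8w''(r^2)\,\gamma\otimes\gamma$. Then $G\ge-q\,\mathrm{Id}$, so $G$ is coercive by (4). Also $|G|+q\le Cd^{-2}$ by (3). We must compare $\mathbb Ee^{-\int F}$ with $Z(G)$.

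*Step 1: a global bound.* For every $z\neq0$,
$$F\ge-\tfrac q4|\eta|^2-C/d.\tag{8}$$
Indeed, $F+\frac q4|\eta|^2=\mathcal B+(V+V_0)(z)-V(\gamma)$, and $|V(\gamma)|\le C/d$. Fix a small $c_1>0$. If $|z|\ge c_1r$, use (3) and (5). If $|z|<c_1r$, then $\mathcal B\ge W(z)-Cr^{-2m}\ge W(z)/2$, and $W/2+V+V_0$ is bounded below.

*Step 2: a local expansion.* Put $K=c_2h^{-1/6}$. Suppose that at some time $|\eta|\le\lambda d^{1/2}(t/d)^\nu$ with $\lambda\le K$. For $c_2$ small, (3) gives
$$|\eta|/r\le C\lambda h^{1/2}(d/t)^{3\nu}\le\tfrac12 .$$
By Taylor's formula,
$$F=\tfrac14\langle G\eta,\eta\rangle+F_1+F_2+V_0(z),\qquad F_1=\tfrac16\nabla^3W(\gamma)[\eta,\eta,\eta]+\nabla V(\gamma)\cdot\eta,$$
where for $k=1,2$
$$|F_k|\le C\big(r^{-2\alpha-4}|\eta|^2+r^{-\alpha-2}\big)\Big(\frac{|\eta|}r\Big)^k\le C(1+\lambda)^{k+2}h^{k/2}\,\frac{(d/t)^\nu}d.\tag{9}$$
Moreover $|V_0(z)|\le Cd^{\varepsilon_0\beta-1}$, and this bound has integral $O(\ell^{\varepsilon_0})$. Note that $\int_0^t d^{-1}(d/t)^\nu ds\le C$ and $(1+K)^{k+2}h^{k/2}\le C$.

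*Step 3: the event $\{N\le K\}$.* Here the integrals $R_k=\int F_k$ are bounded, and by (9)
$$e^{-R_1-R_2}=1-R_1+O\big(h(1+N)^6\big).$$
The functional $R_1$ is odd in $\eta$ and the event is symmetric. So (7) gives $\mathbb E_G[e^{-R_1-R_2};N\le K]=1+O(h)$. This expectation is also at least $c\,\mathbb P_G(N\le c_2)\ge c'>0$. Hence
$$\mathbb E\big[e^{-\int F};N\le K\big]=Z(G)\,e^{O(h+\ell^{\varepsilon_0})}.$$

*Step 4: the event $\{N>K\}$.* Let $\sigma_j=2^{-j}t$. By (7), $N_{\sigma_j}\to0$ almost surely. So, up to a null set, this event is the union of the events
$$\Omega_j=\{N_{\sigma_{j+1}}\le K<N_{\sigma_j}\},\qquad j\ge1 .$$
Let $G_j=G$ where $d\le\sigma_{j+1}$, and $G_j=-q\,\mathrm{Id}$ elsewhere. By (4) the $G_j$ are uniformly coercive, and by (6), $Z(G_j)\le e^{Cj}Z(G)$.

On $\Omega_j$, use Step 2 where $d\le\sigma_{j+1}$ and (8) elsewhere. This gives $\int F\ge\frac14\int\langle G_j\eta,\eta\rangle-Cj$. By (7), and since $K\ge c_2$,
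$$\mathbb E\big[e^{-\int F};N>K\big]\le\sum_je^{Cj}Z(G_j)\mathbb P_{G_j}(N_{\sigma_j}>K)\le CZ(G)\sum_je^{C'j-cK^24^{\nu j}}\le CZ(G)e^{-c'K^2}.$$
This is $O(h)Z(G)$, which proves the formula. The last assertion holds because $N\le K$ implies $|\eta|\le r/2$. ∎

## 4. Proof of Theorem 2

Here $W=\frac{\alpha^2}4|x|^{-2m}$, $V=\frac\alpha2(n-\alpha-2)|x|^{-\alpha-2}$ and $V_0=0$. The asymptotic formula in (a) follows from (1) and Proposition 5.

### Proof that $a_t\asymp1$

We have $a_t=Z(G)e^{-\int V(\gamma)}$, where
$$G=q\big(\tfrac2\beta\,\omega\otimes\omega-\mathrm{Id}\big),\qquad q=\alpha^2m\,r^{-2\alpha-4}.$$
The energy $\mathcal E=|\dot\gamma|^2-\alpha^2r^{-2m}$ is constant, and
$$(r^m\dot r)^2=\alpha^2+\mathcal Er^{2m}-L^2r^{2\alpha}.\tag{10}$$
Let $R$ be the largest number with $R\le r(t/2)$, $|\mathcal E|R^{2m}\le\alpha^2/4$ and $LR^\alpha\le\alpha/2$.

*Step 1: $\int_{\{r\ge R\}}r^{-\alpha-2}ds\le C$.* One of the three constraints on $R$ is an equality.

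- If $R\ge c\,r(t/2)$, then $R^{\alpha+2}\ge ct$ by (3), and we are done. This covers equality in the first constraint. It also covers equality in the second when $\mathcal E<0$, since then $|\mathcal E|r^{2m}\le\alpha^2$ along $\gamma$.
- If $LR^\alpha=\alpha/2$, the integral is at most $R^{-\alpha}\theta/L\le C$.
- If $\mathcal ER^{2m}=\alpha^2/4$, then $|\dot\gamma|\ge cR^{-m}$. In a plane containing $0$ and $\gamma$, let $u_\pm$ be the components of $\gamma$ along the directions at angles $\pm(\pi-\theta_0)/4$ from the bisector. They are concave, $u_\pm\asymp r$, and $|\dot\gamma|\le C(|\dot u_+|+|\dot u_-|)$. So the integral is at most $CR^m\sum_\pm\int_{\{u_\pm\ge cR\}}u_\pm^{-\alpha-2}|\dot u_\pm|\,ds\le C$.

*Step 2: reduction to Euler equations.* By (10), $r$ has no critical point where $r\le R$. Hence $\{r<R\}=[0,s_1)\cup(t-s_2,t]$ with $0\le s_i\le t/2$, and $r$ increases on $[0,s_1)$.

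Put $t_1=|x|^{\alpha+2}/(\alpha(\alpha+2))$, and define $t_2$ likewise from $y$. On $[0,s_1)$ we have $ds\asymp r^mdr$. Integrating (10) and $|\dot\omega|=Lr^{-2}$ gives
$$\Big|\frac{r^{\alpha+2}}{\alpha(\alpha+2)(s+t_1)}-1\Big|\le\frac12\Big(\frac rR\Big)^{2\alpha},\qquad|\omega(s)-\omega(0)|\le C\Big(\frac rR\Big)^\alpha .$$
On this interval define
$$\bar G=\frac{\beta(1-\beta)}{(s+t_1)^2}\Big(\frac2\beta\,\omega(0)\otimes\omega(0)-\mathrm{Id}\Big),\qquad \bar V=\frac{n\beta-1}{2(s+t_1)} .$$
Then $d|G-\bar G|+|V(\gamma)-\bar V|\le Cr^{-\alpha-2}(r/R)^\alpha$, whose integral over $[0,s_1)$ is bounded.

Define $\bar G,\bar V$ symmetrically on $(t-s_2,t]$, and as zero in between. In between, $d|G|+|V(\gamma)|\le Cr^{-\alpha-2}$, so Step 1 applies.

Since $\bar G\ge-\beta(1-\beta)d^{-2}\mathrm{Id}$ and $\beta(1-\beta)<\frac14$, Hardy's inequality shows that $\bar G$ is coercive. With $\Lambda_i=1+s_i/t_i$, (6) now gives
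$$a_t\asymp Z(\bar G)\,(\Lambda_1\Lambda_2)^{(1-n\beta)/2}.\tag{11}$$

*Step 3: the determinant.* Let $Y_1,Y_2$ solve $\ddot Y=\bar GY$ with $Y_1(0)=Y_2(t)=0$ and $\dot Y_1(0)=-\dot Y_2(t)=\mathrm{Id}$. On $[0,t/2]$, $Y_1$ is diagonal in an orthonormal basis containing $\omega(0)$. On $[0,s_1]$ its entries are
$$\frac{t_1}{2p-1}\big(\lambda^p-\lambda^{1-p}\big),\qquad\lambda=1+s/t_1,$$
with $p=2-\beta$ once and $p=1-\beta$ repeated $n-1$ times. On $[s_1,t/2]$ they are affine.

Since $p>\frac12$, at $t/2$ each entry is $\asymp t\Lambda_1^{p-1}$ and its derivative is $\asymp\Lambda_1^{p-1}$. So $\det Y_1(t/2)\asymp t^n\Lambda_1^{1-n\beta}$, and $P_1=(\dot Y_1Y_1^{-1})(t/2)$ is symmetric with eigenvalues $\asymp1/t$. The same holds for $Y_2$, $\Lambda_2$ and $P_2=-(\dot Y_2Y_2^{-1})(t/2)$.

The Wronskian $Y_2^T\dot Y_1-\dot Y_2^TY_1$ is constant, so
$$Y_1(t)=Y_2(t/2)^T(P_1+P_2)\,Y_1(t/2).$$
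Thus $Z(\bar G)\asymp(\Lambda_1\Lambda_2)^{-(1-n\beta)/2}$, and (11) gives $a_t\asymp1$. ∎

### Proof of (b)

Let $H_s(\theta)$ be the heat kernel of $\mathbb S^{n-1}$. Nowak, Sjögren and Szarek [6] proved
$$H_s(\theta)\asymp s^{-(n-1)/2}(s+\pi-\theta)^{-(n-2)/2}e^{-\theta^2/4s}\qquad(0<s\le1).$$
Also $H_s\asymp1$ for $s\ge1$. Put $\theta_0=\pi/\sqrt{1+\varepsilon}$. By (a), we may assume $\theta\ge\theta_0$. Then for all $s>0$,
$$c_\varepsilon\Big(\frac{H_s(\theta_0)}{H_s(0)}\Big)^{1+\varepsilon}\le\frac{H_s(\theta)}{H_s(0)}\le C_\varepsilon\frac{H_s(\theta_0)}{H_s(0)}.$$

Fix $t,|x|,|y|$ and write $P(\theta)=p_t(x,y)$. Since $Q$ is radial, the skew-product decomposition of Brownian motion gives $P(\theta)=\int H_s(\theta)\,\mathfrak m(ds)$, with a positive measure $\mathfrak m$ independent of $\theta$. (This holds for almost every $|y|$, which suffices by continuity.) Jensen's inequality for the probability measure $H_s(0)\mathfrak m(ds)/P(0)$ gives
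$$c_\varepsilon\Big(\frac{P(\theta_0)}{P(0)}\Big)^{1+\varepsilon}\le\frac{P(\theta)}{P(0)}\le C_\varepsilon\frac{P(\theta_0)}{P(0)}.$$

By (2), $D(\theta)=S_t(x,y)-S_t(x,y^*)$ is a concave nondecreasing function of $\theta^2$ that vanishes at $0$. Hence $D(\theta)/(1+\varepsilon)\le D(\theta_0)\le D(\theta)$. By (a), $P(0)\asymp t^{-n/2}e^{-\mathcal I_t(x,y^*)}$ and $P(\theta_0)/P(0)\asymp e^{-D(\theta_0)}$. These estimates together give (b). ∎

## 5. Proofs of Theorems 1 and 3

### One radial centre

Multiply $v-r^{-\alpha}$ by a cutoff at scale $\delta$, equal to $1$ on $(0,\delta]$ and $0$ on $[2\delta,\infty)$, and add back $r^{-\alpha}$. Call the result $\tilde v$ and put $f=-\tilde v'$. Then
$$f(r)=\alpha r^{-m}(1+\psi(r)),\qquad|r^j\psi^{(j)}(r)|\le Ce_r\quad(j\le4),\qquad e_r=\min(r,\delta)^\varepsilon,$$
with $C$ independent of $\delta$. For small $\delta$, the functions $W=f^2/4$ and $V=\frac12(f'+(n-1)f/r)$ satisfy (H). In the *model case* $v=r^{-\alpha}$, all errors below involving $e_\rho$ or $\ell^\varepsilon$ vanish.

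Let $x=y$. From now on $r=|x|$, and $\gamma(s)$ denotes the distance of the minimizer from $0$. The minimizer is radial and $\ddot\gamma=(ff')(\gamma)<0$. It rises to a maximum $\rho$ at time $t/2$ and returns, with $\dot\gamma^2=f(\gamma)^2-f(\rho)^2$. Put
$$\zeta=\frac r\rho,\qquad g(u)=\sqrt{\frac{f(\rho u)^2}{f(\rho)^2}-1},\qquad I_k=\int_\zeta^1\frac{du}{u^kg(u)}.$$
The return time is $t=T(r,\rho):=2\rho I_0/f(\rho)$.

We have $g(u)^2=\int_u^1-2\rho\,(ff')(\rho z)f(\rho)^{-2}dz$. The integrand equals $2mz^{-2m-1}(1+O(e_\rho))$, and $\rho\partial_\rho$ of its logarithm is $O(e_\rho)$. So, uniformly in $0<u<1$,
$$g(u)=\sqrt{u^{-2m}-1}\,\big(1+O(e_\rho)\big),\qquad\rho\,\partial_\rho\log g(u)=O(e_\rho).\tag{12}$$
For fixed $r$ it follows that
$$\rho\,\partial_\rho\log T=1+m+\frac\zeta{g(\zeta)I_0}+O(e_\rho)>0.\tag{13}$$

**The amplitude.** The matrix $Y$ is diagonal. Its $n-1$ tangential entries solve the same linear equation as $\gamma$, so
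$$\frac{Y_\perp(t)}t=\frac{r^2}t\int_0^t\gamma^{-2}ds=\frac{\zeta^2I_2}{I_0}.$$
The radial entry is the derivative of $\gamma$ with respect to the initial speed $v_0=\sqrt{f(r)^2-f(\rho)^2}$. Differentiating $\gamma(T)=r$ gives
$$\frac{Y_\parallel(t)}t=\frac{d\log T}{d\log v_0}=\frac{g(\zeta)^2}m\Big(1+m+\frac\zeta{g(\zeta)I_0}\Big)\big(1+O(e_\rho)\big).$$
A change of variables gives
$$\int_0^tV(\gamma)ds=-\operatorname{arsinh}g(\zeta)+(n-1)\int_\zeta^1\sqrt{1+g^{-2}}\,\frac{du}u .$$
Since $\int_0^1du/(ug)\le C$, replacing $g$ by its model value changes this by $O(e_\rho)$. The model value of the right side is $(\frac{n-1}m-1)\log\frac{1+\chi}{\zeta^m}$, where $\chi=\sqrt{1-\zeta^{2m}}$.

When these factors are combined, the singular powers of $\zeta$ cancel. We obtain $a_t(x,x)=a_*(\zeta)(1+O(e_\rho))$, where
$$a_*(\zeta)=(1+\chi)^{1-\frac{n-1}m}\Big(\frac{I_0}{I_2}\Big)^{\frac{n-1}2}\Big(\frac m{(m+1)\chi^2+\chi\zeta^{m+1}/I_0}\Big)^{1/2},$$
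now with the model integrals $I_k=\int_\zeta^1u^{m-k}(1-u^{2m})^{-1/2}du$.

At $\zeta=0$ we have $I_0=B_+/2m$ and $I_2=B_-/2m$. As $\zeta\to1$ we have $I_0\sim I_2\sim\chi/m$, so $a_*\to1$. Therefore
$$a_*(\zeta)=A\,e^{O(\zeta^\alpha)}\qquad(0<\zeta<1).\tag{14}$$

**The exponent.** We have $S_t(x,x)=\int_r^\rho\sqrt{f^2-f(\rho)^2}\,dz+\frac t4f(\rho)^2$. So $\Phi(t,r):=\tilde v(r)-S_t(x,x)$ equals
$$\Theta(r,\rho):=\tilde v(\rho)+\int_r^\rho\Big(f-\sqrt{f^2-f(\rho)^2}\Big)dz-\frac t4f(\rho)^2 .$$
With $\rho$ as a free variable, $\partial_\rho\Theta=\frac12(ff')(\rho)\,(T(r,\rho)-t)$. By (13), $\Phi(t,r)=\max_{\rho\ge r}\Theta(r,\rho)$.

Likewise, $\Theta(0,\cdot)$ is maximal where $T(0,\rho)=t$, which forces $\rho\asymp\ell$. For small $t$ this maximum is $\Psi(t)$. Since $f-\sqrt{f^2-f(\rho)^2}\ge f(\rho)^2/2f$,
$$\Phi(t,r)\le\Psi(t)-c\,\zeta^{\alpha+2}\rho^{-\alpha},\qquad\lim_{r\to0}\Phi(t,r)=\Psi(t).\tag{15}$$

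In the model case, integration by parts gives
$$\alpha\int_\zeta^1u^{-m}\sqrt{1-u^{2m}}\,du=\zeta^{-\alpha}\chi-mI_0 .$$
It follows that
$$\Theta(0,\rho)=\tfrac12B_+\rho^{-\alpha}-\tfrac14\alpha^2t\rho^{-2m}.$$
The maximum is at $\rho^{\alpha+2}=\alpha mt/B_+$ and equals $\kappa/h$. In general, for $\rho\asymp\ell$, each of the three terms defining $\Theta(0,\rho)$ is its model value times $1+O(\ell^\varepsilon)$, by (12). Hence $\Psi(t)=\kappa h^{-1}(1+O(\ell^\varepsilon))$.

**Maximization.** Fix $C_1$ and let $r\le C_1\ell$. Then $\rho\ge c\ell$ by (3). Also $\rho\le C\ell$, because either $\zeta\ge\frac12$ or $t=T\ge c\rho^{\alpha+2}$. Since
$$\sup_{\zeta\ge0}\big(C\zeta^\alpha-c\,\zeta^{\alpha+2}/h\big)=O(h^{\alpha/2}),$$
(14) and (15) give
$$\sup_{0<|x|\le C_1\ell}a_t(x,x)\,e^{\Phi(t,|x|)}=A\,e^{\Psi(t)}\big(1+O(h^{\alpha/2})+O(\ell^\varepsilon)\big).\tag{16}$$
The lower bound here comes from letting $x\to0$.

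### Conclusion

By the semigroup property and Cauchy–Schwarz, $\sup_{x,y}p_t(x,y)=\sup_xp_t(x,x)$.

Take $\Gamma=\{0\}$ in Theorem 1. In both theorems, for $C_1$ large and $t$ small, $U(x)\le\Psi(t)/2$ whenever $\operatorname{dist}(x,\Gamma)\ge C_1\ell$. For such $x$, (1) gives $p_t(x,x)\le Ct^{-n/2}e^{\Psi(t)/2}$, which is negligible.

**Theorem 1** now follows from Theorem 2(a) and the model case of (16), where $\Psi=\kappa/h$. ∎

For **Theorem 3**, fix $b\in\Gamma$ and translate it to $0$. Take $\delta$ less than half the separation of $\Gamma$. On $|x|\le\delta$ we have $U=\tilde v(|x|)+\phi_b(x)$, where $\phi_b$ is the sum over the other centres. It is bounded in $C^2$, uniformly in $b$. On this ball, $Q=W+V+V_0$ with
$$V_0=\tfrac12\nabla\tilde v\cdot\nabla\phi_b+\tfrac14|\nabla\phi_b|^2-\tfrac12\Delta\phi_b=O(|x|^{-\alpha-1}).$$
Outside the ball, $Q$ is bounded below and $W+V$ is bounded. Extend $V_0$ there by a negative constant so that $Q\ge W+V+V_0$ everywhere. Then (H) holds with $\varepsilon_0=1$, uniformly in $b$.

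Let $|x|\le C_1\ell$. Proposition 5 for $W+V+V_0$ gives an upper bound for $k^Q_t(x,x)$. Its restricted form gives the matching lower bound, because the restricted paths stay within distance $3\rho/2<\delta$ of $0$, where the two potentials agree. By (1), uniformly in $b$ and $x$,
$$p_t(x,x)=(4\pi t)^{-n/2}\,e^{\phi_b(0)}\,a_t(x,x)\,e^{\Phi(t,|x|)}\,(1+o(1)).$$
Apply (16) and take the supremum over $b$. ∎
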